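\documentclass[reqno,12pt]{amsart}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CD}{{\sf CD}}
\newcommand{\RCD}{{\sf RCD}}
\newcommand{\MCP}{{\sf MCP}}
\newcommand{\ppi}{\boldsymbol{\pi}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\geo}{\operatorname{Geo}}
\renewcommand{\d}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\sfd}{{\sf d}}

\begin{document}

\title[Failure of topological rigidity for $l^1$-distances]
{Failure of topological rigidity for the measure contraction property: two examples with $l^1$-distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two theorems of Ketterer and Rajala by means of new examples. The product of a two-sphere and a circle, both of radius $1/2$, with the sum of the two distances satisfies $\MCP(2,3)$ and has diameter $\pi$, yet it is not homeomorphic to a suspension. The quotient of $(\R^3,\|\cdot\|_1)$ by $\pm1$ satisfies $\MCP(0,3)$ and contains a line, yet it is not homeomorphic to a product with $\R$. In both spaces the measure contraction property comes from a change of variables.
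\end{abstract}

\maketitle

\section{Introduction}

The measure contraction property $\MCP(K,N)$, introduced in slightly different forms by Ohta \cite{O1} and Sturm \cite{S}, is a weak way of saying that a metric measure space has Ricci curvature at least $K$ and dimension at most $N$. We use Ohta's form. It is implied by the curvature-dimension condition $\CD(K,N)$ of Lott, Sturm and Villani \cite{LV,S}, see \cite{R}.

One test for such a condition is whether it retains the rigidity theorems of Riemannian geometry, such as the splitting theorem of Cheeger and Gromoll \cite{CG} and the maximal diameter theorem of Cheng \cite{C}. For the stronger $\RCD^*(K,N)$ condition both have analogues, due to Gigli \cite{G} and Ketterer \cite{K}. For $\MCP(K,N)$, Ohta \cite{O2} proved that a compact nonbranching $\MCP(N-1,N)$ space of diameter $\pi$ is topologically a spherical suspension, and he asked whether nonbranching is needed. Ketterer and Rajala showed that it is.

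\begin{theorem}[Ketterer--Rajala \cite{KR}]\label{thm:diam}
Some compact geodesic metric measure space $(Y,\sfd,\nn)$ with $\diam(Y)=\pi$ satisfies $\MCP(2,3)$ and is not homeomorphic to the spherical suspension of any topological space.
\end{theorem}

They also showed that the splitting theorem has no topological version.

\begin{theorem}[Ketterer--Rajala \cite{KR}]\label{thm:split}
Some complete geodesic metric measure space $(X,\sfd,\mm)$ satisfies $\MCP(0,3)$, contains an isometric copy of $\R$, and is not homeomorphic to $\R\times Z$ for any topological space $Z$.
\end{theorem}

The spaces in \cite{KR} are subsets of the $l^\infty$-plane in which one-dimensional pieces are attached to a weighted two-dimensional piece. Geodesics are selected case by case, according to the positions of their endpoints, and the densities are estimated in each case. For Theorem~\ref{thm:diam} short and long geodesics also need different trigonometric estimates. Magnabosco \cite{M1,M2} refined this construction to obtain $\CD(0,\infty)$ and $\CD(0,N)$ examples. In particular he showed that topological splitting fails under $\CD(0,N)$ for some finite $N$. This stronger curvature condition takes a considerably longer verification.

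Here we prove both theorems with different spaces, for which no case analysis of endpoints and no density estimates are needed. From \cite{KR} we keep the idea of exploiting a norm that is not strictly convex. For Theorem~\ref{thm:diam} we take $\Sph^2\times\Sph^1$, with both factors of radius $1/2$ and with the sum distance. Seen from any point, the distances $a,b\in[0,\pi/2]$ in the two factors have densities proportional to $\sin 2a$ and $1$. Their sum $r=a+b$ therefore has density proportional to
\[
 \int_{\max\{0,\,r-\pi/2\}}^{\min\{r,\,\pi/2\}}\sin 2a\d a=\sin^2 r,
\]
just like the distance from a point of the unit three-sphere. Moreover, every curve along which $a$ and $b$ both increase, in fixed directions, is minimizing. This leaves enough freedom to build polar coordinates in which the measure has exactly the spherical form. For Theorem~\ref{thm:split} we take $\R^3/\{\pm1\}$ with the $l^1$-distance. Two coordinate half-axes form a line there, and the singular point prevents a splitting.

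Two further ideas are borrowed, although we prove what we need of them directly. That curvature bounds pass to quotients is a known principle, see \cite{LV,GKMS}. The monotonicity in Lemma~\ref{lem:square} is an explicit instance of Efron's theorem \cite{E} that independent log-concave random variables increase stochastically with their sum. We have not found either of the two spaces used for this purpose in the literature.

\section{Preliminaries}

A geodesic of $(X,\sfd)$ is a curve $\gamma\colon[0,1]\to X$ with $\sfd(\gamma_s,\gamma_t)=|s-t|\,l(\gamma)$ for all $s,t$, where $l(\gamma)=\sfd(\gamma_0,\gamma_1)$. By the triangle inequality it is enough that $\gamma$ be $l(\gamma)$-Lipschitz. We write $\geo(X)$ for the space of geodesics and $e_t(\gamma)=\gamma_t$.

Only $N=3$ and $K\in\{0,2\}$ will occur. The corresponding distortion coefficients are
\[
 \varsigma^{(t)}_{0,3}(r)=t^3,\qquad\qquad
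 \varsigma^{(t)}_{2,3}(r)=t\,\frac{\sin^2(tr)}{\sin^2 r}\quad(0<r<\pi),
\]
with $\varsigma^{(t)}_{2,3}(0)=t^3$.

\begin{definition}[Ohta \cite{O1}]
Let $K\in\{0,2\}$. The space $(X,\sfd,\mm)$ satisfies $\MCP(K,3)$ if the following holds whenever $p\in X$ and $A\subset X$ is measurable with $0<\mm(A)<\infty$, and with $A\subset B(p,\pi)$ if $K=2$. There is a probability measure $\ppi$ on $\geo(X)$ such that $(e_0)_\sharp\ppi=\delta_p$, $(e_1)_\sharp\ppi=\mm(A)^{-1}\mm|_A$ and
\[
 (e_t)_\sharp\big(\varsigma^{(t)}_{K,3}(l(\gamma))\,\mm(A)\,\ppi\big)\le\mm\qquad\text{for all }t\in[0,1].
\]
\end{definition}

We will treat all sets $A$ at once. Given $p$, it suffices to find a measure $\Pi$ on the geodesics starting at $p$ such that $(e_1)_\sharp\Pi=\mm$ and
\begin{equation}\label{eq:goal}
 \int f(\gamma_t)\,\varsigma^{(t)}_{K,3}(l(\gamma))\d\Pi(\gamma)\le\int f\d\mm
\end{equation}
for all $t\in(0,1]$ and all Borel functions $f\ge0$. Indeed, we can then take for $\ppi$ the restriction of $\mm(A)^{-1}\Pi$ to $e_1^{-1}(A)$. At $t=0$ there is nothing to check, because the coefficient vanishes.

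\section{Examples of $\MCP(K,3)$ spaces with $l^1$-distances}

The two examples are independent of each other. We begin with the flat one.

\subsection{Failure of splitting in a quotient of $\R^3$}

Let $\|\cdot\|$ be the $l^1$-norm on $\R^3$. Write $[q]=\{q,-q\}$ and define
\[
 X=\R^3/\{\pm1\},\qquad
 \sfd([p],[q])=\min\{\|q-p\|,\|q+p\|\},\qquad
 \int f\d\mm=\frac12\int_{\R^3}f([q])\d q.
\]
Closed balls of $X$ are compact, so $X$ is complete. For $p,q\in\R^3$ put $q_t=p+t(q-p)$. The curve $t\mapsto[q_t]$ is $\|q-p\|$-Lipschitz, so it is a geodesic whenever $\|q-p\|\le\|q+p\|$. This can be arranged by changing the sign of $q$. Hence $X$ is geodesic. Since
\[
 \sfd\big([(s,0,0)],[(0,s',0)]\big)=s+s'\qquad\text{for }s,s'\ge0,
\]
the geodesic rays $s\mapsto[(s,0,0)]$ and $s\mapsto[(0,s,0)]$ together form an isometric copy of $\R$.

To check $\MCP(0,3)$, fix $p\in\R^3$ and let
\[
 g(q)=\|q+p\|-\|q-p\|,\qquad \theta(q)=\tfrac12\big(1+\operatorname{sgn}g(q)\big),
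\]
where $\operatorname{sgn}0=0$. Thus $\theta$ selects the representative of $[q]$ nearer to $p$ and splits ties evenly. As $g$ is odd, we have $\theta(q)+\theta(-q)=1$, and therefore
\begin{equation}\label{eq:theta}
 \int_{\R^3}f([q])\,\theta(q)\d q=\int f\d\mm .
\end{equation}
For $t\in[0,1]$ the triangle inequality gives
\[
 g(q_t)\ge\big(\|q+p\|-(1-t)\|q-p\|\big)-t\|q-p\|=g(q),
\]
so $\theta(q_t)\ge\theta(q)$. Let $\Pi$ be the image of the measure $\theta(q)\d q$ under the map sending $q$ to the curve $t\mapsto[q_t]$. These curves are geodesics wherever $\theta(q)>0$, and $(e_1)_\sharp\Pi=\mm$ by \eqref{eq:theta}. For $t\in(0,1]$ the map $q\mapsto q_t$ is an affine bijection with Jacobian $t^3$, so
\[
 \int_{\R^3}f([q_t])\,t^3\,\theta(q)\d q
 \le\int_{\R^3}f([q_t])\,\theta(q_t)\,t^3\d q=\int f\d\mm .
\]
This is \eqref{eq:goal}.

Finally, let $o=[0]$. The space $X$ is contractible, and $X\setminus\{o\}$ is homeomorphic to the three-manifold $\R P^2\times(0,\infty)$. Hence the local homology group $H_2(X,X\setminus\{x\})$ is $H_1(\R P^2)=\mathbb Z/2$ for $x=o$ and is zero for $x\ne o$. Every homeomorphism of $X$ thus fixes $o$. A product $\R\times Z$ has translations without fixed points, so it is not homeomorphic to $X$. This proves Theorem~\ref{thm:split}.\qed

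\subsection{Failure of the maximal diameter theorem on $\Sph^2\times\Sph^1$}

Let $\Sph^2$ and $\Sph^1$ be the round sphere and the circle of radius $1/2$, with their intrinsic distances $\sfd_1$ and $\sfd_2$. Define
\[
 Y=\Sph^2\times\Sph^1,\qquad \sfd(x,y)=\sfd_1(x_1,y_1)+\sfd_2(x_2,y_2),
\]
and let $\nn$ be the product of the uniform probability measures. The space $Y$ is compact. It is geodesic, because a pair of geodesics in the factors is a geodesic in $Y$. Each factor has diameter $\pi/2$, so $\diam(Y)=\pi$.

The polar coordinates come from the following parametrization of a square.

\begin{lemma}\label{lem:square}
There is a continuous map $(a,b)\colon[0,\pi]\times[0,1]\to[0,\pi/2]^2$ such that
\begin{enumerate}
 \item $a(r,u)+b(r,u)=r$, and both $a$ and $b$ are nondecreasing in $r$;
 \item the image of the measure $\sin^2r\d r\d u$ is the measure $\sin 2a\d a\d b$.
\end{enumerate}
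\end{lemma}

\begin{proof}
For $r\le\pi/2$ define $a\in[0,r]$ and $b$ by
\[
 \sin a=\sqrt u\,\sin r,\qquad b=r-a.
\]
For $r<\pi/2$ we have $\partial_ra=\sqrt u\,\cos r/\cos a$, which lies in $[0,1]$ because $a\le r$. This gives (1) on $[0,\pi/2]$. For fixed $r\in(0,\pi/2)$ the map $u\mapsto a$ is a bijection of $[0,1]$ onto $[0,r]$, and differentiating $\sin^2a=u\sin^2r$ gives
\[
 \sin2a\d a=\sin^2r\d u.
\]
The shear $(a,r)\mapsto(a,r-a)$ preserves area. Hence (2) holds between the rectangle $\{r\le\pi/2\}$ and the triangle $\{a+b\le\pi/2\}$.

We extend the map to $r\ge\pi/2$ by symmetry:
\[
 (a,b)(r,u)=\big(\tfrac\pi2,\tfrac\pi2\big)-(a,b)(\pi-r,1-u).
\]
The two definitions agree at $r=\pi/2$, since $\arcsin\sqrt u+\arcsin\sqrt{1-u}=\pi/2$, and (1) persists. The reflections $(r,u)\mapsto(\pi-r,1-u)$ and $(a,b)\mapsto(\frac\pi2-a,\frac\pi2-b)$ preserve the respective measures in (2). So (2) also holds between the other rectangle and the other triangle.
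\end{proof}

Fix $p=(p_1,p_2)\in Y$. Consider the pairs $\sigma=(\sigma_1,\sigma_2)$ of unit-speed minimizing curves $\sigma_1\colon[0,\pi/2]\to\Sph^2$ and $\sigma_2\colon[0,\pi/2]\to\Sph^1$ starting at $p_1$ and $p_2$. Let $\mathrm d\sigma$ be the uniform probability measure on their initial directions. The usual polar coordinates in the two factors give
\begin{equation}\label{eq:factors}
 \int f\d\nn=\frac2\pi\int\!\int_0^{\pi/2}\!\!\int_0^{\pi/2}
 f\big(\sigma_1(a),\sigma_2(b)\big)\sin2a\d a\d b\d\sigma .
\end{equation}
For $\omega=(\sigma,u)$ with $u\in[0,1]$, put $\mathrm d\omega=\mathrm d\sigma\d u$ and
\[
 c_\omega(r)=\big(\sigma_1(a(r,u)),\,\sigma_2(b(r,u))\big),\qquad r\in[0,\pi].
\]
By part (1) of the lemma, $c_\omega(0)=p$ and $\sfd(c_\omega(r),c_\omega(s))=|r-s|$, since the increments of $a$ and $b$ have the same sign and add up to $r-s$. By part (2), formula \eqref{eq:factors} becomes
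\begin{equation}\label{eq:polar}
 \int f\d\nn=\frac2\pi\int\!\int_0^\pi f(c_\omega(r))\sin^2r\d r\d\omega .
\end{equation}

From here the argument is the same as on the round three-sphere. Let $\Pi$ be the image of $\frac2\pi\sin^2r\d r\d\omega$ under the map sending $(r,\omega)$ to the geodesic $t\mapsto c_\omega(tr)$, which has length $r$. Then $(e_1)_\sharp\Pi=\nn$ by \eqref{eq:polar}. For $t\in(0,1]$ the substitution $s=tr$ gives
\begin{align*}
 \int f(\gamma_t)\,\varsigma^{(t)}_{2,3}(l(\gamma))\d\Pi(\gamma)
 &=\frac2\pi\int\!\int_0^\pi f(c_\omega(tr))\,t\sin^2(tr)\d r\d\omega\\
 &=\frac2\pi\int\!\int_0^{t\pi}f(c_\omega(s))\sin^2s\d s\d\omega\;\le\;\int f\d\nn .
\end{align*}
This is \eqref{eq:goal}, so $(Y,\sfd,\nn)$ satisfies $\MCP(2,3)$.

Finally, the spherical suspension of a space $Z$ is $Z\times[0,\pi]$ with each of the two ends collapsed to a point, called a pole. The complement of one pole contracts along the meridians to the other pole. In $Y$, however, the complement of any point $(y_1,y_2)$ retracts onto the circle $\{-y_1\}\times\Sph^1$ by $(x_1,x_2)\mapsto(-y_1,x_2)$, so it is not contractible. Thus $Y$ is not homeomorphic to a suspension. This proves Theorem~\ref{thm:diam}.\qed

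\subsection{Final remarks}

The spaces of Ketterer and Rajala have different dimensions in different regions. That feature is not part of Theorems~\ref{thm:diam} and~\ref{thm:split}, and our examples do not share it. They show instead that rigidity fails even when the dimension is everywhere equal to $N$. The space $Y$ is in fact a closed manifold with a transitive group of measure-preserving isometries. By \eqref{eq:polar}, every ball in $Y$ has the same normalized volume as a ball of the same radius in the unit three-sphere. So even equality in the Bishop--Gromov inequality, at all points and all radii, does not force the topology of a sphere.

Geodesics in $Y$ branch, as Ohta's theorem requires: a minimizing curve can move in either factor at any moment until it has travelled $\pi/2$ in that factor. We make no claim that $Y$ satisfies $\CD(2,3)$. The example therefore leaves aside the question, raised in \cite{KR}, of a topological maximal diameter theorem for $\CD(K,N)$ spaces.

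\end{document}
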